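# VERTICAL SEGMENTS IN CONFORMAL IMAGES OF THE DISK AND WIRTINGER'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

**1.** Suppose that $f(z)=a_0+a_1z+\dots$ is regular in $U=\{z:|z|<1\}$ and that all vertical segments in $f(U)$ have length at most $l$. Hayman [1] asked whether this forces $|a_1|\le 2l/\pi$.

Dubinin answered the question affirmatively in [2], and in [3] he proved the covering theorem stated below. His proof cuts the image into pieces, orders and symmetrizes them, and reassembles their level curves in order to apply the extremal metric principle. (For symmetrization methods in general, see [4].) The proof in this note requires no dissection, symmetrization or exhaustion of the image. We bound a single Dirichlet integral from above by integrating along the Green lines of a strip, and from below by Wirtinger's inequality on vertical lines. The lower bound is the upper bound plus the integral of a square, so the case of equality needs no separate argument.

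As usual, $S$ is the class of schlicht regular functions in $U$ with $f(0)=0$, $f'(0)=1$. We write $w=u+iv$. The function
$$p(z)=\frac12\ln\frac{1+z}{1-z}$$
belongs to $S$ and maps $U$ onto the strip $\Pi=\{w:|v|<\pi/4\}$. Its inverse is $\tanh w$.

**THEOREM** (Dubinin [3]). *For every $f\in S$ other than $p$ there is a closed vertical segment $I$ with the following properties.*

1. *$I\subset f(U)$, and the length of $I$ exceeds $\pi/2$.*
2. *If $I$ lies on the line $\operatorname{Re}w=u_0$, then each point of $I$ is the end of a continuous curve $L=\{u+iv(u): u\text{ between }0\text{ and }u_0\}$ with $v(0)=0$ and $L\subset f(U)$.*

**COROLLARY.** *Hayman's inequality $|a_1|\le 2l/\pi$ holds for schlicht $f$, with equality only when*
$$f(z)=a_0+\frac l\pi\ln\frac{1+\varepsilon z}{1-\varepsilon z},\qquad|\varepsilon|=1.$$

To see this, put $\varepsilon=a_1/|a_1|$ and $F(z)=(f(\bar\varepsilon z)-a_0)/|a_1|\in S$. If $F\ne p$, the theorem gives $l/|a_1|>\pi/2$. If $F=p$, then $l/|a_1|\ge\pi/2$, and equality gives the displayed function.

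*Remark 1.* Two features of the argument come from [3]: the restriction to points that can be reached by curves $v=v(u)$, and the comparison with $\ln p^{-1}$. Expanding the Dirichlet integral of a difference of Green's functions is a classical device (see, e.g., [5]). The use of Wirtinger's inequality on cross sections goes back to Carleman [6]. We need that inequality in the following form [7, §7.7]: if $y$ is absolutely continuous on $[a,b]$ and $y(a)=y(b)=0$, then
$$\int_a^b (y')^2\,dv\ge\Big(\frac{\pi}{b-a}\Big)^2\int_a^b y^2\,dv. \tag{1}$$

**2. Definitions and Auxiliary Results.** Fix $f\in S$ and put $B=f(U)$. By a *graph* we mean a continuous curve $v=v(u)$ that starts at the origin and ends off the imaginary axis. Let $\Omega$ be the set of terminal points of the graphs contained in $B$. It includes all points near the origin with $u\neq0$.

**Proposition 1.** *The set $\Omega$ is open, and a vertical segment in $B$ that meets $\Omega$ lies in $\Omega$.*

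*Proof.* Let $I\subset B$ be a closed vertical segment, possibly a single point, containing $w_0\in\Omega$. Assume for definiteness that $\operatorname{Re}w_0>0$. Take an open rectangle $Q$ with $I\subset Q\subset B$. On a graph in $B$ leading to $w_0$, choose $w_1\in Q$ with $0<\operatorname{Re}w_1<\operatorname{Re}w_0$. Following the graph to $w_1$ and continuing along a straight line, we can reach every $w\in Q$ with $\operatorname{Re}w>\operatorname{Re}w_1$. Thus $\Omega$ contains a neighborhood of $I$. ∎

Let
$$g(w)=-\ln|f^{-1}(w)|\quad(w\in B),\qquad G(w)=-\ln|\tanh w|\quad(w\in\Pi)$$
be the Green's functions of $B$ and $\Pi$ with pole at the origin. Extended by zero, they are nonnegative, continuous for $w\ne0$, and bounded outside any neighborhood of the origin. Put
$$h=\begin{cases}g&\text{in }\Omega,\\0&\text{elsewhere,}\end{cases}\qquad\qquad q=h-G.$$

Throughout, $\nabla h=(h_u,h_v)$ denotes the vector field equal to $\nabla g$ in $\Omega$ and to zero elsewhere. The function $h$ may have jumps, and these are not included in $\nabla h$. Likewise $\nabla G=0$ outside $\Pi$, and $\nabla q=(q_u,q_v)=\nabla h-\nabla G$.

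Near the origin, for $u\ne0$, we have
$$q(w)=\ln\left|\frac{\tanh w}{f^{-1}(w)}\right|. \tag{2}$$
Since $f'(0)=1$, the right side is harmonic in a full neighborhood of the origin and vanishes at the origin.

On each edge of $\Pi$, the substitution $\tanh w=e^{i\theta}$ gives $|d\theta|=m(u)\,|du|$, where $m(u)=|\cosh w|^{-2}=2/\cosh 2u$. We may therefore define the finite quantity
$$J=\int_0^{2\pi}h(p(e^{i\theta}))\,d\theta=\int_{-\infty}^{\infty}m(u)H(u)\,du,\qquad H(u)=h\Big(u+\frac{\pi i}4\Big)+h\Big(u-\frac{\pi i}4\Big).$$
Double integrals are taken with respect to area, over the whole plane unless otherwise indicated.

**Proposition 2.** *For every $f\in S$,*
$$\iint|\nabla q|^2\le 2J. \tag{3}$$

*Proof.* On the circle $|w|=\delta$ we have $|f^{-1}(w)|=\delta(1+O(\delta))$. Conformal invariance of the Dirichlet integral thus gives
$$\iint_{B\cap\{|w|>\delta\}}|\nabla g|^2=2\pi\ln\frac1\delta+o(1),\qquad\delta\to0, \tag{4}$$
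and the same formula holds for $G$ and $\Pi$. Near the origin, $\nabla q$ is bounded almost everywhere by (2), and $|\nabla G|=O(1/|w|)$. Hence $|\nabla q|^2$ and $\nabla q\cdot\nabla G$ are integrable over the plane. Integrate the identity
$$|\nabla q|^2+2\nabla q\cdot\nabla G=|\nabla h|^2-|\nabla G|^2$$
over $|w|>\delta$. Since $\Omega\subset B$, formula (4) shows that the integral of the right side is at most $o(1)$. Letting $\delta\to0$, and then substituting $w=p(re^{i\theta})$, so that $G=-\ln r$, we obtain
$$\iint|\nabla q|^2\le-2\iint\nabla q\cdot\nabla G=2\int_0^{2\pi}\!\!\int_0^1\nabla q\cdot\frac{\partial w}{\partial r}\,dr\,d\theta. \tag{5}$$

Fix a value of $\theta$, not a multiple of $\pi/2$, for which the inner integral converges absolutely. Almost every $\theta$ qualifies. The curve $w(r)=p(re^{i\theta})$, $0\le r\le1$, is a graph, because along it $\tanh 2u=2r\cos\theta/(1+r^2)$ is strictly monotone.

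Take $\delta>0$ so small that $w(\delta)\in\Omega$, and let $(a,b)$ be a component of the open set $\{r\in(\delta,1):w(r)\in\Omega\}$. The integral of $\nabla h\cdot w'(r)$ over $(a,b)$ is $g(w(b))-g(w(a))$. If $w(b)\in B$, then $w(b)\in\Omega$, since a graph in $B$ ending at $w(r)$, $a<r<b$, can be continued along our curve to $w(b)$. So in all cases $g(w(b))=h(w(b))$, and this is zero unless $b=1$. Moreover $g(w(a))\ge0$, and one of the components has $a=\delta$. Summing over the components, we find
$$\int_\delta^1\nabla h\cdot w'(r)\,dr\le h(w(1))-h(w(\delta)).$$
The corresponding integral for $G$ equals $-G(w(\delta))$. Therefore
$$\int_\delta^1\nabla q\cdot w'(r)\,dr\le h(p(e^{i\theta}))-q(w(\delta)).$$
By (2), the last term tends to zero with $\delta$. Thus the inner integral in (5) is at most $h(p(e^{i\theta}))$, which proves (3). ∎

For the lower bound, put
$$c(w)=\frac{\cos2v}{\cosh2u}\quad\text{in }\Pi,\qquad c(w)=0\quad\text{elsewhere}.$$
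In $\Pi$ we have $|\tanh w|^2=(1-c)/(1+c)$, so $G=\frac12\ln\frac{1+c}{1-c}\ge c$. Consequently the function $k=q+c=h-(G-c)$ satisfies
$$k\le h\quad\text{for }w\ne0,\qquad k=h\quad\text{outside }\Pi. \tag{6}$$
We write $k^+=\max(k,0)$.

**Proposition 3.** *If $\Omega$ contains no vertical segment of length greater than $\pi/2$, then*
$$\iint|\nabla q|^2\ge2J+4\iint(k^+-c)^2. \tag{7}$$

*Proof.* Fix $u\ne0$ with $\int q_v^2\,dv<\infty$. By (3), almost every $u$ qualifies. We regard all functions as functions of $v\in\mathbb R$.

By Proposition 1, the section of $\Omega$ by this vertical line is a union of components of the section of $B$. Since $g$ is continuous and vanishes off $B$, the function $h$ is continuous on the line. Also $h_v$ is locally integrable, and integrating component by component shows that $h$ is an indefinite integral of $h_v$. The functions $G$ and $c$ are Lipschitz on the line. Hence $k$ is locally absolutely continuous, with $k_v=q_v+c_v\in L^2(\mathbb R)$.

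By (6), the open set $\{v:k>0\}$ lies in the section of $\Omega$. Its components therefore have length at most $\pi/2$, and $k$ vanishes at their ends. Applying (1) to each of them gives
$$\int k_v^2\,dv\ge4\int(k^+)^2\,dv.$$

For $|v|<\pi/4$ we have $c_{vv}=-4c$, while $c\to0$ and $c_v\to\mp m(u)$ as $v\to\pm\pi/4$. Integration by parts over this interval, together with (6), yields
$$\int c_v^2\,dv=4\int c^2\,dv,\qquad\int k_vc_v\,dv=-m(u)H(u)+4\int kc\,dv.$$
Since $kc\le k^+c$, it follows that
$$\int q_v^2\,dv=\int(k_v^2-2k_vc_v+c_v^2)\,dv\ge2m(u)H(u)+4\int(k^+-c)^2\,dv.$$
Integration with respect to $u$ gives (7). ∎

**3. Proof of the Theorem.** Any closed vertical segment in $\Omega$ of length greater than $\pi/2$ has properties 1 and 2, by the definition of $\Omega$. Suppose that there is no such segment. Then (3) and (7) force $k^+=c$ almost everywhere. As $c>0$ in $\Pi$, this implies
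$$q=k-c=0\quad\text{almost everywhere in }\Pi. \tag{8}$$
By (2), the regular function $\tanh w/f^{-1}(w)$ has modulus one near the origin. It is therefore constant there, and its value at the origin is $1$. Hence $f=p$, contrary to hypothesis. ∎

*Remark 2.* The same argument gives Hayman's inequality for functions that are not schlicht. Normalize so that $a_0=0$ and $l=\pi/2$, and suppose that $r|a_1|>1$ for some $r<1$. Choose a bounded domain $D$ with smooth boundary such that $f(\{|z|\le r\})\subset D\subset f(U)$. Its Green's function has the form $g_D(w,0)=\ln(R/|w|)+o(1)$ at the origin. Lindelöf's inequality $g_D(f(rz),0)\ge-\ln|z|$ gives $R\ge r|a_1|>1$, so the domain $B=R^{-1}D$ contains no vertical segment longer than $\pi/2$.

Let $g$ now be the Green's function of $B$, extended by zero. It is continuous for $w\neq0$, the difference $g-G$ is harmonic near the origin and vanishes at the origin, and (4) follows from Green's formula. The proofs of Propositions 1–3 then apply as before and lead to (8). This is impossible, because $B$ is bounded and $q=-G<0$ in $\Pi\setminus B$.

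## LITERATURE CITED

1. W. K. Hayman, *Multivalent Functions*, Cambridge Univ. Press (1958).
2. V. N. Dubinin, "On a conjecture of Hayman," Nauchn. Tr. Kubansk. Gos. Univ., Mat. Anal., No. 217, 26–34 (1976).
3. V. N. Dubinin, "Coverings of vertical segments under a conformal mapping," Mat. Zametki, **28**, No. 1, 25–32 (1980); English transl., Math. Notes, **28**, 476–480 (1980); arXiv:1003.2846.
4. V. N. Dubinin, "Symmetrization in the geometric theory of functions of a complex variable," Russian Math. Surveys, **49**, No. 1, 1–79 (1994).
5. Z. Nehari, "Some inequalities in the theory of functions," Trans. Amer. Math. Soc., **75**, 256–286 (1953).
6. T. Carleman, "Sur une inégalité différentielle dans la théorie des fonctions analytiques," C. R. Acad. Sci. Paris, **196**, 995–997 (1933).
7. G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed., Cambridge Univ. Press (1952).
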